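\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propos}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\iii}{\mathcal I}

\title[Kesten's renewal constant without coupling]{A short proof of the probabilistic representation of Kesten's renewal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\slshape\bfseries Abstract.}
Enriquez, Sabot and Zindy expressed the constant in Kesten's one-dimensional renewal theorem through a two-sided conditioned random walk. They also found the tail of a related variable which governs transient random walks in random environment. We derive both results from one short truncation argument, whose only input is Blackwell's renewal theorem. No coupling is needed, and the existence of the power tail is proved along the way.\par}

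\section{Introduction}

Kesten \cite{Kesten} showed in 1973 that series built from products of i.i.d.\ random matrices have power tails. In dimension one the basic example is
\[
R=1+\sum_{k\ge1}\rho_1\cdots\rho_k,
\]
where the $\rho_i$ are positive and i.i.d., with $\E(\rho_1^\kappa)=1$. Under mild conditions, $R$ exceeds $t$ with probability equivalent to $C_Kt^{-\kappa}$. Grincevi\v cius \cite{Grin} and, in 1991, Goldie \cite{Goldie} gave simpler proofs. They lead to a formula for $C_K$ which involves the law of $R$ itself.

In 2001, Siegmund \cite{Siegmund} proposed, on heuristic grounds, a formula in terms of the walk $V_n=\log(\rho_1\cdots\rho_n)$. In 2007, Enriquez, Sabot and Zindy \cite{ESZ} proved that $C_K$ is the tail constant of the maximum of $V$, multiplied by the $\kappa$-th moment of an exponential functional of a conditioned walk. They also obtained the tails needed in \cite{ESZ2} to identify the limit laws of random walks in random environment. Their proof couples two conditioned walks and relies on a series of moment estimates. It also takes as inputs the tail estimates of Kesten, of Feller \cite{Feller} and of Iglehart \cite{Iglehart}.

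Several later works are related. Collamore and Vidyashankar \cite{CV} obtained another representation of $C_K$, by regeneration and nonlinear renewal theory. Barczy and Bertoin \cite{BB} described a L\'evy process seen from a high maximum. Madaule \cite{Madaule} and Chen, de Raph\'elis and Ma \cite{CRM} found constants of the same form as in \cite{ESZ} for branching random walks, by decomposing at the global minimum. Identities for tail processes, as in Planini\'c and Soulier \cite{PS}, relate constants of Goldie's type to moments of two-sided sums, but they presuppose the power tail.

The purpose of this note is to give a short, self-contained proof of the three theorems of \cite{ESZ}. We keep from that paper the decomposition at the maximum, the time reversal, and the idea that the two ends of the climb to the maximum are asymptotically independent. The simplification is that \emph{we never condition the walk}. We sum over the time $n$ of the maximum, and we write every constraint on the path as a factor attached to one end of $[0,n]$. Once these factors are truncated to $k$ steps, the two ends are exactly independent and the walk between them is free, so Blackwell's theorem applies directly. The truncation error decays exponentially in $k$.

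The tools are classical. The change of measure is Cram\'er's, and Lemma \ref{l:renewal} is Breiman's argument \cite{Breiman} applied to a renewal measure. Truncation followed by a weighted union bound is the usual treatment of series with heavy tails, see \cite[Section 4.5]{Resnick}. Our contribution is the two-ended Proposition \ref{p:main}, which contains all three theorems.

\section{Notation and statement of the results}

Under $Q$, with expectation $\E$, let $(\rho_i)_{i\in\Z}$ be i.i.d.\ positive variables with law $\mu$. We assume that, for some $\kappa>0$,
\[
\E(\rho_1^\kappa)=1,\qquad \E(\rho_1^\kappa\log^+\rho_1)<\infty,
\]
and that $\log\rho_1$ is non-arithmetic, that is, not carried by any $d\Z$. Strict Jensen inequalities give
\[
m:=\E(\rho_1^\kappa\log\rho_1)\in(0,\infty),\qquad \theta:=\E(\rho_1^{\kappa/2})<1.
\]
Define $(V_j)_{j\in\Z}$ by $V_0=0$ and $V_j-V_{j-1}=\log\rho_j$. Since $\sum_{n\ge0}\E(\ee^{\kappa V_n/2})<\infty$, we have $V_n\to-\infty$ almost surely as $n\to+\infty$. Put
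\[
\begin{gathered}
S:=\max_{k\ge0}V_k,\qquad T_S:=\min\{k\ge0:V_k=S\},\\
T_-:=\inf\{k\ge1:V_k\le0\},\qquad H:=\max_{0\le k\le T_-}V_k.
\end{gathered}
\]
The constants of Feller and Iglehart are the numbers
\[
C_F:=\frac{1-\E(\ee^{\kappa V_{T_-}})}{\kappa m\,\E(T_-)},\qquad
C_I:=\big(1-\E(\ee^{\kappa V_{T_-}})\big)C_F.
\]

Let $Q^*$, with expectation $\E^*$, be obtained from $Q$ by giving the variables $\rho_i$, $i\ge1$, the law $x^\kappa\mu(\mathrm dx)$. All other variables keep their law, and independence is preserved. Thus, if $n\ge0$ and $\Phi\ge0$ does not depend on $(\rho_i)_{i>n}$,
\begin{equation}\label{tilt}
\E^*(\Phi)=\E(\ee^{\kappa V_n}\Phi).
\end{equation}
Set
\[
R:=\sum_{k\ge0}\ee^{V_k},\qquad M:=\sum_{j\in\Z}\ee^{-V_j},
\]
\[
A:=\{V_j\ge0\ \ \forall j<0,\quad V_j>0\ \ \forall j>0\}.
\]
Under $Q^*(\cdot\,|\,A)$ the two halves of $V$ are independent conditioned walks, and $M$ is the variable so named in \cite{ESZ}. All the constants below are finite and positive, and all equivalents are for $t\to\infty$.

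\begin{thm}\label{t:1}
\textup{i)} $Q(R\ge t)\sim C_Kt^{-\kappa}$, where $C_K=C_F\,\E^*(M^\kappa\,|\,A)$.

\textup{ii)} $Q(R\ge t\,;\,H=S)\sim C_I\,\E^*(M^\kappa\,|\,A)\,t^{-\kappa}$.
\end{thm}

The variable which arises for random walks in random environment is
\[
Z:=\ee^SM_1M_2=M_1R,\qquad M_1:=\sum_{k\le T_S}\ee^{-V_k},\qquad M_2:=\sum_{k\ge0}\ee^{V_k-S},
\]
considered on the event $\iii:=\{H=S\}\cap\{V_k\ge0\ \ \forall k\le0\}$.

\begin{thm}\label{t:2}
With $C_U:=C_I\,\E^*(M^\kappa\,|\,A)^2=C_I(C_K/C_F)^2$,
\[
Q(Z\ge t\,|\,\iii)\sim\frac{C_U}{Q(H=S)}\,t^{-\kappa}.
\]
\end{thm}

Finally, let $(B_j)_{j\in\Z}$ be positive i.i.d.\ variables, independent of $(\rho_i)$, with $\E(B_0^\kappa)<\infty$. Put
\[
R^B:=\sum_{k\ge0}B_k\ee^{V_k},\qquad M^B:=\sum_{j\in\Z}B_j\ee^{-V_j}.
\]

\begin{thm}\label{t:3}
$Q(R^B\ge t)\sim C_F\,\E^*\big((M^B)^\kappa\,|\,A\big)\,t^{-\kappa}$.
\end{thm}

\begin{rem}
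These are Theorems 2.1--2.3 of \cite{ESZ}, except that $B_0$ is there required to have a moment of order larger than $\kappa$. The second expression of $C_U$ is misprinted as $C_IC_K^2/C_F$ in the arXiv version of \cite{ESZ}; the form above is the one used in \cite{ESTZ}.
\end{rem}

\medskip
\noindent{\bf Sketch of the proof and organization of the paper.}
Each of the four tails can be written exactly as $\sum_nQ(\ee^{V_n}F_nG_n\ge t)$. Here $F_n$ is a functional of the walk read forwards from $0$, and $G_n$ is a functional of the walk read backwards from $n$. Section \ref{s:prel} states three elementary lemmas, which are proved in the Appendix. Section \ref{s:trunc} gives the asymptotics of such sums. Section \ref{s:proof} obtains the theorems by choosing $F$ and $G$. We write $x^+=\max(x,0)$, and $c$ is a constant which depends only on $\mu$ and may vary from line to line.

\section{Preliminaries}\label{s:prel}

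\subsection{Moments}

\begin{lem}\label{l:moment}
\textup{i)} For all $j\in\Z$, we have $\E^*(\ee^{-\kappa V_j^+})\le\theta^{|j|}$.

\textup{ii)} If the $\kappa$-th moments of a sequence of non-negative variables are finite and decay exponentially, then its sum has a finite $\kappa$-th moment.
\end{lem}

\subsection{A time reversal}
For $n\ge0$, let
\[
A_n:=\{V_j\ge0\ \ \forall j<0\}\cap\{T_->n\},\qquad
W_n:=\one_{A_n}\sum_{j\le n}B_j\ee^{-V_j}.
\]
Put also $p:=Q(A_0)$ and $q:=Q^*(T_-=\infty)$, so that $Q^*(A)=pq$. For a fixed $n$, a check denotes an object computed from the reversed sequences $\check\rho_j:=\rho_{n+1-j}$ and $\check B_j:=B_{n-j}$, $j\in\Z$. Under $Q$, these have the same joint law as the original sequences.

\begin{lem}\label{l:reversal}
\textup{i)} We have $\{T_S=n\}=\check A_n$ and $\one_{\{T_S=n\}}R^B=\ee^{V_n}\check W_n$.

\textup{ii)} We have $p>0$, $q>0$, $C_F=pq/(\kappa m)$ and $C_I=qC_F$.
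\end{lem}

\subsection{A renewal estimate}

\begin{lem}\label{l:renewal}
Let $\Xi\ge0$ be independent of $(V_n)_{n\ge0}$, with $\E(\Xi^\kappa)<\infty$. Then
\[
t^\kappa\sum_{n\ge0}Q(\Xi\,\ee^{V_n}\ge t)
\]
is at most $c\,\E(\Xi^\kappa)$ for all $t>0$, and tends to $\E(\Xi^\kappa)/(\kappa m)$ as $t\to\infty$.
\end{lem}

\section{The truncation argument}\label{s:trunc}

Let $\xi$ be a random element independent of $(\rho_i)_{i\ge1}$. We call a sequence $F_n=f_n(\xi,\rho_1,\dots,\rho_n)$, $n\ge0$, a \emph{weight} if
\begin{equation}\label{weight}
0\le F_n\le\Gamma_n\quad(n\ge0),\qquad |F_n-F_{n-1}|\le\Gamma_n\,\ee^{-V_n^+}\quad(n\ge1),
\end{equation}
where $\Gamma_0\le\Gamma_1\le\cdots$ are functions of $\xi$ whose $\kappa$-th moments are finite and grow at most polynomially in $n$.

By Lemma \ref{l:moment} i), $\E^*(|F_n-F_{n-1}|^\kappa)\le\E(\Gamma_n^\kappa)\theta^n$. So, by part ii), $F_0+\sum_n|F_n-F_{n-1}|$ has a finite $\kappa$-th moment under $Q^*$. Hence $F_n$ converges $Q^*$-almost surely to a limit $F_\infty$, and
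\begin{equation}\label{conv}
\E^*(F_n^\kappa)\longrightarrow\E^*(F_\infty^\kappa)<\infty.
\end{equation}

Let $G_n=g_n(\xi',\rho_1,\dots,\rho_n)$ be a second weight, with bounds $\Gamma'_n$, where $\xi$, $\xi'$ and $(\rho_i)_{i\ge1}$ are independent. We read it backwards from time $n$ by setting
\[
G_{j,n}:=g_j(\xi',\rho_n,\rho_{n-1},\dots,\rho_{n-j+1}),\qquad 0\le j\le n.
\]

\begin{propos}\label{p:main}
We have
\[
\lim_{t\to\infty}t^\kappa\sum_{n\ge0}Q\big(\ee^{V_n}F_nG_{n,n}\ge t\big)=\frac{\E^*(F_\infty^\kappa)\,\E^*(G_\infty^\kappa)}{\kappa m}.
\]
\end{propos}

\begin{proof}
Put $X_n:=\ee^{V_n}F_nG_{n,n}$ and $X_{k,n}:=\ee^{V_n}F_{k\wedge n}\,G_{k\wedge n,n}$.

\smallskip
\noindent{\it Step 1:} (The truncated sum.) Fix $k$. For $n\ge2k$,
\[
X_{k,n}=\big(\ee^{V_k}F_k\big)\cdot\big(\ee^{V_n-V_{n-k}}G_{k,n}\big)\cdot\ee^{V_{n-k}-V_k}.
\]
The three factors are independent, and the last one has the law of $\ee^{V_{n-2k}}$. The laws of the first two do not depend on $n$, and by \eqref{tilt} their $\kappa$-th moments are $\E^*(F_k^\kappa)$ and $\E^*(G_k^\kappa)$. For each of the finitely many $n<2k$, the variable $X_{k,n}\le\Gamma_k\Gamma_k'\ee^{V_n}$ has a finite $\kappa$-th moment, so its tail is $o(t^{-\kappa})$. Lemma \ref{l:renewal} therefore gives
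\begin{equation}\label{step1}
\lim_{t\to\infty}t^\kappa\sum_{n\ge0}Q(X_{k,n}\ge t)=\ell_k:=\frac{\E^*(F_k^\kappa)\,\E^*(G_k^\kappa)}{\kappa m}.
\end{equation}

\smallskip
\noindent{\it Step 2:} (One increment.) For $j\ge1$, let $D_{j,n}:=|X_{j,n}-X_{j-1,n}|$. It vanishes if $n<j$. If $n\ge j$, then \eqref{weight} yields
\[
D_{j,n}\le\Gamma_j\Gamma_j'\,\ee^{V_n-V_j^+}+\Gamma_j\Gamma_j'\,\ee^{V_n-(V_n-V_{n-j})^+}.
\]
Each term on the right has the law of $\Xi_j\ee^{V_{n-j}}$, where $\Xi_j$ is a copy of $\Gamma_j\Gamma_j'\ee^{V_j-V_j^+}$ independent of $V$. To see this, split off the first $j$ steps in the first term and the last $j$ steps in the second. By \eqref{tilt} and Lemma \ref{l:moment} i),
\[
\E(\Xi_j^\kappa)\le\gamma_j:=\E(\Gamma_j^\kappa)\,\E\big((\Gamma_j')^\kappa\big)\,\theta^j,
\]
and $\gamma_j$ decays exponentially. If $D_{j,n}\ge s$, one of the two terms is at least $s/2$. So the bound in Lemma \ref{l:renewal} gives
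\begin{equation}\label{step2}
\sum_{n\ge0}Q(D_{j,n}\ge s)\le c\,\gamma_j\,s^{-\kappa},\qquad s>0.
\end{equation}

\smallskip
\noindent{\it Step 3:} (Removing the truncation.) Let $k\ge1$ and $0<\eps<1$. We have $|X_n-X_{k,n}|\le\sum_{j>k}D_{j,n}$ and $\sum_{j>k}j^{-2}<1$. Thus $|X_n-X_{k,n}|\ge\eps t$ forces $D_{j,n}\ge\eps t/j^2$ for some $j>k$. By \eqref{step2}, for all $t>0$,
\[
t^\kappa\sum_{n\ge0}Q\big(|X_n-X_{k,n}|\ge\eps t\big)\le\eps^{-\kappa}r_k,\qquad r_k:=c\sum_{j>k}j^{2\kappa}\gamma_j.
\]
We now apply \eqref{step1} at the levels $(1\pm\eps)t$. It shows that the lower and upper limits of $t^\kappa\sum_nQ(X_n\ge t)$ lie between
\[
(1+\eps)^{-\kappa}\ell_k-\eps^{-\kappa}r_k\qquad\text{and}\qquad(1-\eps)^{-\kappa}\ell_k+\eps^{-\kappa}r_k.
\]
As $k\to\infty$, $r_k\to0$ and, by \eqref{conv}, $\ell_k$ tends to the announced limit. It remains to let $\eps\to0$.
\end{proof}

\section{Proof of Theorems \ref{t:1}, \ref{t:2} and \ref{t:3}}\label{s:proof}

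We first check that $(W_n)$ is a weight, with $\xi:=((\rho_j)_{j\le0},(B_j)_{j\in\Z})$ and
\[
\Gamma_n:=\sum_{j\le0}B_j\ee^{-V_j^+}+B_1+\dots+B_n.
\]
Lemma \ref{l:moment} gives $\E(\Gamma_0^\kappa)<\infty$, and $\E(\Gamma_n^\kappa)\le(n+1)^\kappa\big(\E(\Gamma_0^\kappa)+n\E(B_0^\kappa)\big)$. Clearly $0\le W_n\le\Gamma_n$. Let $n\ge1$. If $V_n>0$, then $W_n-W_{n-1}=\one_{A_{n-1}}B_n\ee^{-V_n}$. If $V_n\le0$, then $W_n=0$ and $\ee^{-V_n^+}=1$. In both cases \eqref{weight} holds. The limit is $W_\infty=\one_AM^B$, so that
\begin{equation}\label{Winfty}
\E^*(W_\infty^\kappa)=pq\,\E^*\big((M^B)^\kappa\,|\,A\big)\in(0,\infty).
\end{equation}

Now let $F$ be any weight such that $F_n$ is a function of $(\rho_i)_{i\le n}$ only. By Lemma \ref{l:reversal} i), for $t>0$,
\[
Q(F_{T_S}R^B\ge t)=\sum_{n\ge0}Q\big(\ee^{V_n}F_n\check W_n\ge t\big).
\]
The variable $\check W_n$ is $W_n$ evaluated at $(\check\xi,\rho_n,\dots,\rho_1)$. Here $\check\xi$ consists of $(\rho_i)_{i>n}$ and the reversed $B$'s, so it has the law of $\xi$ and is independent of $(\rho_i)_{i\le n}$. In each term of the sum we may thus replace $\check\xi$ by one fixed copy $\xi'$ of $\xi$, independent of everything else. The sum becomes that of Proposition \ref{p:main} with $G=W$. Using \eqref{Winfty} and $C_F=pq/(\kappa m)$, we obtain
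\begin{equation}\label{master}
\lim_{t\to\infty}t^\kappa\,Q(F_{T_S}R^B\ge t)=C_F\,\E^*\big((M^B)^\kappa\,|\,A\big)\,\E^*(F_\infty^\kappa).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:3} and Theorem \ref{t:1} i)]
Take $F_n=1$ in \eqref{master}. Theorem \ref{t:1} i) is the case $B\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1} ii)]
Take $B\equiv1$ and $F_n=\one_{\{T_->n\}}$. This is a weight with $\Gamma_n=1$, and $\E^*(F_\infty^\kappa)=q$. Since $V_{T_-}\le V_0$, the maximum cannot be first attained at time $T_-$. Hence $\{H=S\}=\{T_S<T_-\}$, that is, $F_{T_S}=\one_{\{H=S\}}$. The result follows from \eqref{master} and $qC_F=C_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Take $B\equiv1$ and $F_n=W_n$. Since $\{H=S\}=\{T_S<T_-\}$, we have $F_{T_S}R=\one_\iii M_1R=\one_\iii Z$. By \eqref{master} and \eqref{Winfty},
\[
t^\kappa Q(Z\ge t\,;\,\iii)\longrightarrow pq\,C_F\,\E^*(M^\kappa\,|\,A)^2=p\,C_U.
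\]
Finally $Q(\iii)=p\,Q(H=S)$, because the two halves of $V$ are independent.
\end{proof}

\begin{rem}
The choice $F_n=1$, $G_n=\one_{A_n}$ in Proposition \ref{p:main} gives, in the same way, the classical estimate $Q(\ee^S\ge t)\sim C_Ft^{-\kappa}$.
\end{rem}

\section{Appendix: proofs of the preliminaries}

\begin{proof}[Proof of Lemma \ref{l:moment}]
i) Since $x^+\ge x/2$, it is enough to note that $\E^*(\ee^{-\kappa V_j/2})=\theta^{|j|}$. For $j\ge0$ this follows from \eqref{tilt}, and for $j<0$ from $\ee^{-V_j}=\rho_{j+1}\cdots\rho_0$.

ii) Use Minkowski's inequality if $\kappa\ge1$, and the subadditivity of $x\mapsto x^\kappa$ if $\kappa<1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:reversal}]
i) We have $\check V_j=V_n-V_{n-j}$ for all $j\in\Z$. So $\check A_n$ says that $V_k\le V_n$ for $k>n$ and $V_k<V_n$ for $0\le k<n$, which means $T_S=n$. Moreover $R^B=\ee^{V_n}\sum_{j\le n}\check B_j\ee^{-\check V_j}$.

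ii) By i), $Q(T_S=n)=Q(A_n)=p\,Q(T_->n)$. Summing over $n\ge0$ gives $1=p\,\E(T_-)$, and in particular $p>0$. Applying \eqref{tilt} to the events $\{T_-=n\}$ and summing gives $1-q=\E(\ee^{\kappa V_{T_-}})$. This is less than $1$, since $V_{T_-}\le0$ and $Q(V_1<0)>0$. The formulas for $C_F$ and $C_I$ follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:renewal}]
We use Blackwell's theorem on the line (\cite{Blackwell}, or \cite[Section XI.9]{Feller}). It states that if a random walk has integrable non-arithmetic steps of mean $m>0$, then its expected occupation measure $U$ is finite on bounded sets, and $U([x,x+h])\to h/m$ as $x\to+\infty$, for every $h>0$.

This applies to $U:=\sum_{n\ge0}Q^*(V_n\in\cdot\,)$. The Markov property at the first visit to $[x,x+1]$ gives $U([x,x+1])\le U([-1,1])$. Hence $U([x,x+h])\le c(1+h)$ for all $x\in\R$ and $h>0$.

Let $u(t):=t^\kappa\sum_{n\ge0}Q(\ee^{V_n}\ge t)$. By \eqref{tilt} and Fubini's theorem,
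\[
u(\ee^x)=\int_{[x,\infty)}\ee^{-\kappa(y-x)}\,U(\mathrm dy)=\int_0^\infty\kappa\ee^{-\kappa h}\,U([x,x+h])\dd h.
\]
So $u$ is bounded on $(0,\infty)$ and, by dominated convergence, tends to $1/(\kappa m)$ at infinity. The quantity in the lemma equals $\E\big(\Xi^\kappa u(t/\Xi)\,;\,\Xi>0\big)$. The bound follows at once, and the limit follows by dominated convergence.
\end{proof}

\end{document}
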